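\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ar}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\hz}{\hat0}
\newcommand{\ho}{\hat1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cork}{\operatorname{cork}}
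\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Topological Representation of Oriented Interval Greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saliola and Thomas attached a regular CW-sphere to every oriented interval greedoid. We show that this sphere is always subdivided by the sphere of an oriented matroid of the same rank. We deduce a Topological Representation Theorem, in both directions, that extends the theorem of Folkman and Lawrence to all oriented interval greedoids. We also prove a converse to the sphericity theorem: the elimination axiom is equivalent to the sphericity of all contractions, and two elementary conditions characterize the covector monoids among finite left regular bands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a finite family of subspaces of $\R^r$ that contains $0$ and $\R^r$ and is closed under intersection, and suppose that the dimension drops by one along every cover relation. The subspaces cut the unit sphere into cells. If each proper subspace in the family is an intersection of hyperplanes in the family, these are the cells of a hyperplane arrangement. One can always reach that situation by adding hyperplanes.

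For hyperplanes, it is known exactly what happens when linearity is given up. The Topological Representation Theorem of Folkman and Lawrence \cite{FL}, refined by Edmonds and Mandel \cite{Man}, identifies oriented matroids with arrangements of pseudospheres. One part of it is the Sphericity Theorem, according to which the covectors are the cells of a regular CW-sphere.

Saliola and Thomas \cite{ST} introduced oriented interval greedoids as a common setting for oriented matroids, complexified arrangements, and the spheres of convex geometries studied in \cite{BHP}. Their main result extends the Sphericity Theorem to this setting. Margolis, Saliola and Steinberg \cite{MSS} later placed the covector monoids in the larger class of CW left regular bands, and worked out face numbers and representation theory for that class. To our knowledge, it has not been determined which spheres, or which bands, come from oriented interval greedoids.

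Our main result, Theorem~\ref{t:main}, is the full representation theorem. Call a finite intersection-closed family of spheres in $S^{r-1}$ a \emph{graded arrangement} if covers have codimension one and the members cross rather than touch. (Central symmetry forces crossing.) Every graded arrangement, however wildly embedded, defines an oriented interval greedoid. Every oriented interval greedoid comes from a graded arrangement that is a regular cell complex, and this arrangement is unique up to homeomorphism.

Moreover, the possibility of adding hyperplanes survives. The arrangement can always be completed to the pseudosphere arrangement of an oriented matroid of the same rank, with one pseudosphere for each meet-irreducible flat. So every oriented interval greedoid is a quotient of an oriented matroid. It follows that a semimodular lattice carries an oriented interval greedoid if and only if one explicit matroid is orientable (Corollary~\ref{c:orientable}).

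Finally, we show that the hypothesis of the sphericity theorem of \cite{ST} is also necessary. Given the other axioms, the elimination axiom holds if and only if every contraction is a sphere (Corollary~\ref{c:converse}). More generally, a finite left regular band monoid is the covector monoid of an oriented interval greedoid if and only if it is \emph{thin} and \emph{two-sided} (Theorem~\ref{t:bands}).

Our approach is to reduce each of these structures to a system of signs on the covers of a lattice, subject to a condition on intervals of length two, and then to enlarge the lattice while keeping the signs. Without signs, the enlargement is the embedding of a semimodular lattice in a geometric lattice due to Gr\"atzer and Kiss \cite{GK}; see also \cite{Wi,CS}. Our rule for the new signs is adapted from the lexicographic extensions of Las Vergnas \cite[\S7.2]{OM}. For matroids, our condition on intervals is close to the necklace condition of Rau, Renaudineau and Shaw \cite{RRS}, and the admissibility of wild spheres is due to Hochst\"attler \cite{Ho}. We use the theorem of Folkman and Lawrence, but not the sphericity theorem of \cite{ST}, which we recover. We do not reprove the shellability obtained there.

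\section{Oriented Interval Greedoids}

This section only fixes notation and recalls known results. The facts about greedoids are from \cite[\S\S2--3]{ST}, and those about oriented matroids are from \cite{OM}.

\subsection{Semimodular lattices}

Lattices are finite and have at least two elements, and \defn{semimodular} means lower semimodular. A semimodular lattice is graded, with rank $\rk$ and corank $\cork$, and satisfies
\begin{equation}\label{e:semi}
X\lessdot Y,\quad Z\le Y,\quad Z\not\le X\quad\Longrightarrow\quad X\wedge Z\lessdot Z .
\end{equation}
A \defn{wall} of $Y$ is a pair $(X,Y)$ with $X\lessdot Y$. We order the walls of a lattice by
\[
(X',Y')\preceq(X,Y)\iff X'\le X,\quad Y'\le Y,\quad Y'\not\le X .
\]
In this situation $X'=X\wedge Y'$. The \defn{middle elements} of an interval $[P,Q]$ of length two are the $B$ with $P<B<Q$.

\subsection{Interval greedoids}\label{ss:IG}

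An \defn{interval greedoid} $(E,\F)$ consists of a finite set $E$ and a nonempty family $\F$ of \defn{feasible} subsets such that, for $U,V,W\in\F$:
\begin{itemize}
\item if $U\ne\varnothing$, then $U-e\in\F$ for some $e\in U$;
\item if $|U|>|V|$, then $V\cup e\in\F$ for some $e\in U\setminus V$;
\item if $U\subseteq V\subseteq W$, $e\notin W$ and $U\cup e,\,W\cup e\in\F$, then $V\cup e\in\F$.
\end{itemize}
Put $\Gamma(U)=\{e\notin U:U\cup e\in\F\}$. A \defn{flat} $A=[U]$ is a class of feasible sets with the same $\Gamma$. We denote this common set by $\Gamma(A)$, and the union of the class by $\xi(A)$; the two are disjoint. The flats, ordered by reverse inclusion of the sets $\xi(A)$, form a semimodular lattice $\Phi$.

For $A=[U]$ and $e\in\Gamma(A)$ put $A_e=[U\cup e]$. The walls of $A$ are exactly the pairs $(A_e,A)$. By \cite[\S3.1]{ST}, if $B\le A$ and $e\in\Gamma(A)$, then
\begin{equation}\label{e:gamma}
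e\in\xi(B)\ \text{ if } B\le A_e,\qquad e\in\Gamma(B)\ \text{ if } B\not\le A_e .
\end{equation}
In particular $A_e$ does not depend on $U$, and in the second case $(B_e,B)\preceq(A_e,A)$.

Every semimodular lattice $\Phi$ is the lattice of flats of its \defn{canonical greedoid}. Here $E$ is the set of meet-irreducible elements, $e\in\Gamma(A)$ means $A\wedge e\lessdot A$, and $A_e=A\wedge e$.

\subsection{Covectors}

A \defn{covector} with support $A$ is a map $\alpha:E\to\{0,+,-,1\}$ that is $0$ on $\xi(A)$, takes values in $\{+,-\}$ on $\Gamma(A)$, and is $1$ elsewhere. Its negative has the signs reversed. For $a,b\in\{0,+,-\}$ let $a\circ b$ be $a$ if $a\neq0$, and $b$ otherwise. The product $\alpha\circ\beta$ is the covector with support $Y=\supp\alpha\vee\supp\beta$ such that
\begin{equation}\label{e:prod}
(\alpha\circ\beta)(e)=\alpha(e)\circ\beta(e)\qquad(e\in\Gamma(Y)).
\end{equation}
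By \eqref{e:gamma}, this formula also holds for every larger $Y$. We write $\alpha\le\beta$ if $\alpha\circ\beta=\beta$, and we put $S(\alpha,\beta)=\{e:\alpha(e)=-\beta(e)\in\{+,-\}\}$.

\begin{Definition}[\cite{ST}]
A set $\G$ of covectors is an \defn{oriented interval greedoid} over $(E,\F)$ if:
\begin{itemize}
\item[(OG1)] every flat is the support of an element of $\G$;
\item[(OG2)] $\G$ is closed under negation;
\item[(OG3)] $\G$ is closed under products;
\item[(OG4)] for $\alpha,\beta\in\G$ and $x\in S(\alpha,\beta)$ with $(\alpha\circ\beta)(x)\ne1$, some $\gamma\in\G$ has $\gamma(x)=0$ and $\gamma(y)=(\alpha\circ\beta)(y)=(\beta\circ\alpha)(y)$ whenever $y\notin S(\alpha,\beta)$ and $(\alpha\circ\beta)(y)\neq1$.
\end{itemize}
\end{Definition}

For any set $\PP$ with a support map, $\PP_{\le Y}$ denotes the set of elements with support at most $Y$. The posets $\G_{\le Y}$ are the \defn{contractions} of $\G$. A hat on a poset means that a new maximum has been adjoined. Face posets include the empty face, and are called \emph{augmented} when a maximum has been adjoined.

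\subsection{Oriented matroids}

We identify an oriented matroid with its set $\LL$ of covectors. Its flats are the zero sets of covectors, and we order them by reverse inclusion. We use the following standard facts freely. Every covector is a composition of cocircuits lying below it. Parallel elements have equal signs in all covectors or opposite signs in all covectors. Oriented matroids of rank two are realizable. If there are no loops, every tope covers a covector whose zero set is a parallel class.

\begin{Theorem}[Las Vergnas; {\cite[Theorem 3.6.1]{OM}}]\label{t:LV}
Attach a pair of opposite sign vectors to each cocircuit of a matroid. These are the cocircuits of an oriented matroid if and only if the elimination axiom holds for the modular pairs, that is, for the pairs whose zero sets intersect in a flat of corank two in the matroid.
\end{Theorem}

\begin{Theorem}[Folkman and Lawrence; {\cite[Definition 5.1.3 and Theorem 5.2.1]{OM}}]\label{t:FL}
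Let $\LL$ be an oriented matroid of rank $r$ without loops. There are partitions $S^{r-1}=S_h\sqcup S_h^+\sqcup S_h^-$, one for each element $h$, with $S_h^+=-S_h^-$ open, such that:
\begin{enumerate}
\item the sign vectors of the points of $S^{r-1}$ are the nonzero covectors;
\item for each flat $A$, the set $S_A=\bigcap_{h\in A}S_h$ is a sphere of dimension $\rk A-1$, and for $h\notin A$ the components of $S_A\setminus S_h$ are $S_A\cap S_h^+$ and $S_A\cap S_h^-$;
\item every intersection of closed sides $S_h\cup S_h^\pm$ is a sphere or a ball.
\end{enumerate}
\end{Theorem}

\section{Oriented Lattices}

In this section $\Phi$ is a semimodular lattice, and the signs $+$ and $-$ are identified with $1$ and $-1$.

\subsection{Definition}

Suppose that a sign $\omega(c',c)$ is given for each pair of walls $c'\preceq c$, and put $\omega(c',c)=0$ for all other pairs. For middle elements $B,B'$ of an interval $[P,Q]$ of length two we abbreviate
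\[
\omega(B,B')=\omega\big((P,B),(B',Q)\big).
\]
This is zero exactly when $B=B'$.

\begin{Definition}
We call $\omega$ an \defn{orientation} of $\Phi$ if:
\begin{itemize}
\item[(O1)] $\omega(c'',c)=\omega(c'',c')\,\omega(c',c)$ whenever $c''\preceq c'\preceq c$;
\item[(O2)] for each interval of length two there are nonzero vectors $v_B\in\R^2$ and nonzero linear forms $\ell_B$, indexed by the middle elements, such that $\sign\ell_{B'}(v_B)=\omega(B,B')$ for all $B,B'$.
\end{itemize}
\end{Definition}

To \defn{flip} a wall $c$ is to negate $\omega(c,c')$ and $\omega(c',c)$ for all $c'\neq c$. This preserves both axioms.

\begin{Lemma}\label{l:order}
Fix a middle element $B_0$ of an interval $[P,Q]$ of length two. For distinct middle elements $B,B'\ne B_0$ put
\[
\tau_{[P,Q],B_0}(B,B')=\omega(B,B_0)\,\omega(B,B')\,\omega(B_0,B').
\]
Then \textup{(O2)} holds for $[P,Q]$ if and only if the middle elements other than $B_0$ can be linearly ordered so that this sign is $+$ exactly when $B$ precedes $B'$.
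\end{Lemma}

\begin{proof}
A flip either preserves $\tau$ or negates it everywhere. So we may assume that $\omega(B,B_0)=\omega(B_0,B)=+$ for all $B\ne B_0$. In suitable coordinates $(s,t)$, and up to positive scalars, a solution of (O2) must then have the form
\[
v_{B_0}=(1,0),\qquad \ell_{B_0}=t,\qquad v_B=(a_B,1),\qquad \ell_B=s-a_Bt .
\]
These data solve (O2) exactly when $\tau(B,B')=\sign(a_B-a_{B'})$ for all $B\neq B'$.
\end{proof}

In particular, (O2) is automatic when there are at most two middle elements.

\subsection{Models}

Let $\PP$ be a set with a surjection $\supp:\PP\to\Phi$. Suppose that for each wall $c=(X,Y)$ we have a map $s_c:\PP_{\le Y}\to\{0,+,-\}$ whose zero set is $\PP_{\le X}$. Call $p$ a \defn{facet} of $q$ if $(\supp p,\supp q)$ is a wall and $s_c(p)=s_c(q)$ for all other walls $c$ of $\supp q$.

\begin{Definition}
The set $\PP$ is a \defn{model} of $\omega$ if:
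\begin{itemize}
\item[(M1)] $s_c=\omega(c',c)\,s_{c'}$ on $\PP_{\le Y'}$ whenever $c'=(X',Y')\preceq c$;
\item[(M2)] if $c=(\supp p,Y)$ is a wall and $\sigma\in\{+,-\}$, then $p$ is a facet of some $q$ with support $Y$ and $s_c(q)=\sigma$;
\item[(M3)] every element whose support is not $\hz$ has a facet.
\end{itemize}
\end{Definition}

Axiom (M1) determines $\omega$ and implies (O1). Negating $s_c$ flips $c$.

The \defn{type} of $p$ consists of $\supp p$ together with the signs $s_c(p)$ at the walls $c$ of $\supp p$. By \eqref{e:semi} and (M1), the type and $\omega$ determine $s_c(p)$ whenever it is defined, so we can apply $s_c$ to types.

\begin{Lemma}\label{l:types}
Any two models of $\omega$ have the same set of types.
\end{Lemma}

\begin{proof}
We use induction on the support. There is just one type with support $\hz$. Let $q$ be an element of the first model with support $Y\ne\hz$, let $p$ be a facet of $q$, and put $c=(\supp p,Y)$. The second model has an element $p'$ of the same type as $p$. Applying (M2) to $p'$ and the sign $s_c(q)$ gives an element of the same type as $q$.
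\end{proof}

We denote this set of types by $\T(\omega)$. For types $a,b$, let $a\circ b$ consist of the support $Y=\supp a\vee\supp b$ and the signs $s_c(a)\circ s_c(b)$ at the walls of $Y$. Write $a\le b$ if $a\circ b=b$. We shall see in Theorem~\ref{t:envelope} that $a\circ b$ is again a type when $\omega$ is an orientation.

\subsection{Example: Oriented interval greedoids}

Let $\G$ be an oriented interval greedoid. For each wall $c=(X,Y)$ choose $e_c\in\Gamma(Y)$ with $Y_{e_c}=X$, and put $s_c(\alpha)=\alpha(e_c)$. By \eqref{e:gamma}, this is a map $\G_{\le Y}\to\{0,+,-\}$ with zero set $\G_{\le X}$.

\begin{Proposition}\label{p:OIGmodel}
The set $\G$ is a model of an orientation of $\Phi$. For each flat $Y$ and each $e\in\Gamma(Y)$ there is a sign $\eta(Y,e)$ such that
\begin{equation}\label{e:eta}
\alpha(e)=\eta(Y,e)\,s_{(Y_e,Y)}(\alpha)\qquad(\alpha\in\G_{\le Y}).
\end{equation}
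\end{Proposition}

\begin{proof}
For $Y\ne\hz$, let $\LL_Y$ be the set of restrictions to $\Gamma(Y)$ of elements of $\G_{\le Y}$. It contains $0$ and is closed under negation and composition. If $\alpha,\beta\in\G_{\le Y}$, then $\alpha\circ\beta$ is $0$ on $\xi(Y)$ and is never $1$ on $\Gamma(Y)$. Hence any $\gamma$ given by (OG4) lies in $\G_{\le Y}$, and its restriction satisfies the elimination axiom. Thus $\LL_Y$ is an oriented matroid.

The flats of $\LL_Y$ are the sets $\{e:A\le Y_e\}$ for $A\le Y$. So there are no loops, and $e,e'$ are parallel exactly when $Y_e=Y_{e'}$. This gives \eqref{e:eta}. If $c'=(X',Y')\preceq c$, then $e_c\in\Gamma(Y')$ and $Y'_{e_c}=X'$, so \eqref{e:eta} for $Y'$ gives (M1) for suitable signs $\omega$.

For (M2), note that $\alpha$ is a facet of both $\alpha\circ\beta$ and $\alpha\circ(-\beta)$ whenever $\supp\alpha\lessdot\supp\beta$. For (M3), let $\beta$ have support $Y\neq\hz$. Its restriction is a tope of $\LL_Y$, and so it covers the restriction of some $\alpha\in\G_{\le Y}$ whose zero set in $\Gamma(Y)$ is a class $\{e:Y_e=X\}$. Then $\supp\alpha\le X$. If $\chi\in\G$ has support $X$, then $\alpha\circ\chi$ is a facet of $\beta$.

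Finally, let $[P,Q]$ have length two and at least two middle elements. Restrict $\LL_Q$ to the elements $e_{(B,Q)}$ with $B$ a middle element. Two middle elements meet in $P$, so the flats of this restriction are the empty set, the singletons and the whole set. It therefore has rank two, and is realized by linear forms $\ell_B$ on $\R^2$. Choose $\alpha_B\in\G$ with support $B$ and $s_{(P,B)}(\alpha_B)=+$. Its restriction is $(\omega(B,B'))_{B'}$, so this is the sign vector of some $v_B\in\R^2$. This proves (O2).
\end{proof}

\subsection{Example: Arrangements of spheres}

By a sphere we mean any space homeomorphic to one, the empty set being the sphere of dimension $-1$. Let $X\subset Y$ be spheres with $\dim Y=\dim X+1$. By the Jordan--Brouwer theorem, $Y\setminus X$ has two components, the \defn{sides} of $(X,Y)$, and each has frontier $X$ in $Y$.

\begin{Definition}
A \defn{graded arrangement} is a finite family $\Ar$ of spheres in $S^{r-1}$, closed under intersection and containing $\varnothing$ and $S^{r-1}$, whose lattice under inclusion satisfies:
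\begin{itemize}
\item[(S1)] if $X\lessdot Y$, then $\dim Y=\dim X+1$;
\item[(S2)] if $X\lessdot Y$, then every member contained in $Y$ but not in $X$ meets both sides of $(X,Y)$.
\end{itemize}
\end{Definition}

\begin{Remark}
Axiom (S2) follows from (S1) if every member is centrally symmetric. Indeed, a side is acyclic mod $2$ by Alexander duality, so it has no free involution, by Smith's theorem \cite[Chapter III]{Bre}. Hence the antipodal map exchanges the two sides.
\end{Remark}

A sphere is not separated by a sphere of codimension at least two. So in the situation of (S2), a member $Z\subseteq Y$ with $Z\not\subseteq X$ covers $X\cap Z$, and the sides of $(X\cap Z,Z)$ are the intersections of $Z$ with the sides of $(X,Y)$. In particular, $\Ar$ is a semimodular lattice.

Let $\PP$ consist of $S^{r-1}$ and one extra point $o$. The support of a point of the sphere is the least member containing it, and the support of $o$ is $\varnothing$. Call one side of each wall $c$ positive, and let $s_c$ record the side on which a point lies, with $s_c(o)=0$.

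\begin{Proposition}\label{p:arrmodel}
The set $\PP$ is a model of an orientation of $\Ar$. In \textup{(M2)}, if $p\ne o$, then $q$ can be taken arbitrarily close to $p$.
\end{Proposition}

\begin{proof}
We have just seen (M1). In (M2), if $p=o$, then $Y$ consists of two points and the claim is clear. Otherwise $p$ lies in the frontier of both sides of $c$, and the signs at the other walls of $Y$ are nonzero and constant near $p$. This proves (M2), and by induction it shows that $\supp$ is surjective.

For (M3), let $q$ have support $Y$. If $\dim Y=0$, then $o$ is a facet of $q$. Otherwise, let $N$ be the union of the members of codimension at least two in $Y$. Then $Y\setminus N$ is connected, because $N$ has dimension at most $\dim Y-2$ \cite[Chapter IV]{HW}. The points having the type of $q$ form a nonempty proper open subset of $Y\setminus N$. So this subset has a frontier point in $Y\setminus N$, and such a point is a facet of $q$.

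For (O2), fix $[P,Q]$ and $B_0$, and flip walls so that $\omega(B,B_0)=\omega(B_0,B)=+$. Write $B^\pm$ for the sides of $(B,Q)$ and $h_B^\pm$ for those of $(P,B)$. For $B\ne B_0$ put $R_B^\pm=B_0^+\cap B^\pm$, so that
\[
B_0^+=R_B^+\sqcup h_B^+\sqcup R_B^- .
\]
Let $B'\ne B,B_0$ and $\sigma=\omega(B,B')$. The frontier of $R_B^\sigma$ lies in $h_B^+\cup h_{B_0}^\sigma\cup P$, and so it misses the connected set $(B')^{-\sigma}$. That set contains $h_{B_0}^{-\sigma}$, which misses $R_B^\sigma$. Hence $(B')^{-\sigma}$ misses $R_B^\sigma$, and so does its closure, because $R_B^\sigma$ is open. Therefore
\[
R_B^\sigma\cup h_B^+\subseteq R_{B'}^\sigma .
\]
If $\sigma=+$, this gives $R_B^+\subsetneq R_{B'}^+$. If $\sigma=-$, taking complements in $B_0^+$ gives $R_{B'}^+\subsetneq R_B^+$. So inclusion of the sets $R_B^+$ is the linear order required by Lemma~\ref{l:order}.
\end{proof}

A \defn{cell} of $\Ar$ is the set of points of $S^{r-1}$ having a given type. We call $\Ar$ \defn{regular} if its cells are the open cells of a regular CW decomposition. The next lemma describes the cells without reference to signs.

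\begin{Lemma}\label{l:connected}
The cells with support $Y$ are the components of $Y\setminus\bigcup_{X<Y}X$.
\end{Lemma}

\begin{proof}
Let $\HH$ be a nonempty set of members covered by $Y$, and let $n=\dim Y$. Let $k$ be the number of components of $U=Y\setminus\bigcup\HH$. Let $t$ be the number of \emph{classes}, meaning nonempty intersections of sides with one side for each member of $\HH$. Clearly $t\le k$. We prove that $k\le t$ by induction on $|\HH|$, the case $|\HH|=1$ being clear.

Pick $X\in\HH$. Define $U',k',t'$ from $\HH-X$ in $Y$, and $U'',k'',t''$ from $\{H\cap X:H\in\HH-X\}$ in $X$. Then $U''$ is closed in $U'$, with complement $U$. In the exact sequence
\[
H_c^{n-1}(U'';\mathbb Z/2)\longrightarrow H_c^n(U;\mathbb Z/2)\longrightarrow H_c^n(U';\mathbb Z/2)
\]
the three dimensions count components, so $k\le k'+k''=t'+t''$. Every class in $U'$ meets a side of $(X,Y)$, and the $t''$ classes that meet $X$ meet both sides. Hence $t\ge t'+t''$.
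\end{proof}

\section{Extension of Oriented Lattices}

We now enlarge an oriented lattice, without changing its rank, until it is the lattice of flats of a matroid. An \defn{extension} of $\Phi$ is a semimodular lattice of the same rank that contains $\Phi$ as a sublattice.

\subsection{Tilting}

Fix $X\lessdot Y\lessdot Z$ in a semimodular lattice $\Phi$. For a lattice of subspaces, the operation we have in mind rotates $Y$ slightly about $X$ inside $Z$, and adjoins the new subspace and its intersections with the old ones.

For $A\le Z$ put $d(A)=\rk A-\rk(A\wedge X)$. By \eqref{e:semi}, $d$ is order-preserving and takes values in $\{0,1,2\}$. Let $T=\{A\le Z:d(A)=2\}$. For $A\in T$ we have walls
\[
x_A=(A\wedge X,\,A\wedge Y),\qquad y_A=(A\wedge Y,\,A).
\]
Form $\Phi'$ by adjoining a \emph{new} element $\bar A$ for each $A\in T$. For $A,B\in T$ and $C\in\Phi$ declare
\[
\bar A\le\bar B\iff A\le B,\qquad \bar A\le C\iff A\le C,\qquad C\le\bar A\iff C\le A\wedge X .
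\]
This is a partial order. Indeed, it is induced from $\Phi\times\{0<1\}$ by sending $\bar A$ to $(A,0)$, and $C$ to $(C,0)$ if $C\le X$ and to $(C,1)$ otherwise. For $D\le Z$ with $D\notin T$ we also write $\bar D=D\wedge X$.

\begin{Lemma}\label{l:tilt}
The poset $\Phi'$ is an extension of $\Phi$, and $\bar A=A\wedge\bar Z$ for $A\in T$. Its walls are the old walls, together with:
\begin{itemize}
\item the \emph{upper} walls $u_A=(\bar A,A)$ and the \emph{lower} walls $l_A=(A\wedge X,\bar A)$, for $A\in T$;
\item the \emph{copies} $\bar c=(\bar B,\bar A)$ of the old walls $c=(B,A)$ with $A,B\in T$.
\end{itemize}
\end{Lemma}

\begin{proof}
For any $D\le Z$, the elements below $\bar D$ are the old elements below $D\wedge X$ and the new elements $\bar A$ with $A\le D$. It follows that meets exist, that old meets are unchanged, and that
\[
C\wedge\bar D=\overline{C\wedge D},\qquad \bar D\wedge\bar D'=\overline{D\wedge D'}\qquad(C\in\Phi,\ D,D'\le Z).
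\]
If $\bar A$ lies above two old elements, then so does $A\wedge X$. Hence old joins are unchanged.

Put $\rk\bar A=\rk A-1$ for $A\in T$. Each listed pair raises the rank by one, and every relation in $\Phi'$ is a composite of listed pairs. So $\Phi'$ is graded and the list is correct. Note that $\rk\bar D\ge\rk D-1$ for all $D\le Z$.

It remains to see that distinct elements $U,V$ covered by $W$ satisfy $\rk(U\wedge V)\ge\rk W-2$. This is clear if all three are old. If $W=A$ is old and $U=\bar A$, then $U\wedge V=\bar V$, and the bound holds. If $W=\bar A$ is new, then $U=\bar C$ and $V=\bar C'$ for distinct $C,C'\lessdot A$, since $A\wedge X=\overline{A\wedge Y}$. Then $U\wedge V=\overline{C\wedge C'}$ has rank at least $\rk A-3$.
\end{proof}

\begin{Proposition}\label{p:tilt}
Every orientation $\omega$ of $\Phi$ extends to an orientation of $\Phi'$.
\end{Proposition}

\begin{proof}
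The old walls below $(X,Y)$ and the old walls below $(Y,Z)$ form disjoint order ideals $\mathcal X$ and $\mathcal Y$ among the walls of $\Phi$. After flips, which can be undone at the end, we may assume that $\omega$ is $+$ on all comparable pairs in $\mathcal X$ and on all comparable pairs in $\mathcal Y$. Note that $x_A\in\mathcal X$ and $y_A\in\mathcal Y$. If $B\le A$ in $T$, then $x_B\preceq x_A$ and $y_B\preceq y_A$.

\emph{Step 1: The order on the walls of $\Phi'$.} We need four observations.
\begin{enumerate}
\item[(a)] A wall below $u_A$ is upper or belongs to $\mathcal X\cup\mathcal Y$. Indeed, it has the form $(\bar W,W)$ with $W$ old and $W\not\le X$. If $W\notin T$, it is $(W\wedge X,W)$, which lies in $\mathcal X$ if $W\le Y$ and in $\mathcal Y$ otherwise.
\item[(b)] A wall below $l_A$ is $l_B$ for some $B\le A$. Indeed, its top is below $\bar A$ but not below $A\wedge X$, so it is a new element $\bar B$, and its bottom is $B\wedge X$.
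\item[(c)] Let $c=(C',C)$ be old. Since $\bar A$ and $A$ lie below the same old elements, no upper wall is below $c$, and $\bar b\preceq c$ implies $b\preceq c$. If $l_A\preceq c$, then exactly one of $x_A,y_A$ is below $c$: it is $y_A$ if $A\wedge Y\le C'$, and $x_A$ otherwise.
\item[(d)] Every copy satisfies $\bar c\preceq c$.
\end{enumerate}

\emph{Step 2: The new signs.} For $w\preceq w'$ in $\Phi'$, define
\[
\omega'(w,w')=
\begin{cases}
+ & \text{if $w'$ is upper or lower},\\
\omega(b,c) & \text{if $w'\in\{c,\bar c\}$ and $w\in\{b,\bar b\}$},\\
\omega(x_A,c)-\omega(y_A,c) & \text{if $w'\in\{c,\bar c\}$ and $w=l_A$},
\end{cases}
\]
where $b$ and $c$ denote old walls. By (c) and (d), these cases are exhaustive and every value is $+$ or $-$. On old walls $\omega'=\omega$.

\emph{Step 3: Axiom \textup{(O1)}.} Let $w\preceq w'\preceq w''$. If $w'$ and $w''$ are each upper or lower, all three signs are $+$. By (b), this covers the case where $w''$ is lower. If $w''$ is upper and $w'$ is not, then by (a) and (c) the walls $w,w'$ are old and lie together in $\mathcal X$ or in $\mathcal Y$. Again all three signs are $+$.

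Now let $w''\in\{c,\bar c\}$, so that $w'$ is not upper. If $w'=l_A$, then $w=l_B$ with $B\le A$. Whichever of $x_A,y_A$ lies below $c$, the corresponding one of $x_B,y_B$ does too, and with the same sign. Hence $\omega'(w,w'')=\omega'(w',w'')$, as required. If $w'\in\{b,\bar b\}$, then $b\preceq c$. The required identity is then, up to a common sign, (O1) for a chain $a\preceq b\preceq c$ of old walls, where $w\in\{a,\bar a\}$, or else $w=l_A$ and $a\in\{x_A,y_A\}$.

\emph{Step 4: Axiom \textup{(O2)}.} Let $[P,Q]$ be an interval of length two in $\Phi'$.

If $P=\bar B$ and $Q=\bar A$ are both new, the interval is a copy of $[B,A]$ with the same signs. If $P=\bar A$ is new and $Q$ is old, the only possible middle elements are $A$ and $\bar Q$, so (O2) is automatic.

Suppose that $P$ and $Q$ are both old. Nothing has changed unless $Q\in T$ and $P=Q\wedge X$, in which case there is one new middle element $\bar Q$. Put $B_0=Q\wedge Y$. For each old middle element $B\neq B_0$, the walls $(P,B)$ and $y_Q$ lie in $\mathcal Y$, so $\omega(B,B_0)=+$. Take a solution of (O2) for $\Phi$ with $v_{B_0}=(1,0)$ and $\ell_{B_0}=t$, and for small $\delta>0$ put
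\[
v_{\bar Q}=(1,-\delta),\qquad \ell_{\bar Q}=t+\delta s .
\]
Then $\ell_{\bar Q}(v_{\bar Q})=0$, and $\ell_{\bar Q}(v_B)>0$ for every old $B$. Also $\ell_{B_0}(v_{\bar Q})<0$, while $\ell_B(v_{\bar Q})$ has sign $\omega(x_Q,(B,Q))$ for old $B\ne B_0$. These are the signs prescribed in Step 2.

Finally, suppose that $P$ is old and $Q=\bar A$ is new. Put $X'=A\wedge X$ and $Y'=A\wedge Y$. The middle elements are $X'$ and the $\bar C$ with $C\in T$, $C\lessdot A$ and $C\wedge X=P$. For such a $C$, the element $D_C=C\wedge Y$ is a middle element of $[P,Y']$ other than $X'$, and $C$ is a middle element of $[D_C,A]$ other than $Y'$.

We apply Lemma~\ref{l:order} with base $X'$. Take two such elements $C\ne C'$, and put $c'=(C',A)$ and $g=(D_{C'},Y')$. Then $(P,X')\preceq g\preceq c'$. Since $\omega'(l_C,l_A)=+$, we have
\[
\tau_{[P,\bar A],X'}(\bar C,\bar C')=\big(\omega(x_C,c')-\omega(y_C,c')\big)\,\omega\big((P,X'),g\big)\,\omega(g,c').
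\]
If $D_C\ne D_{C'}$, then $x_C\preceq g\preceq c'$. By (O1), and because $\omega(x_C,x_A)=+$, the right side equals
\[
\omega(x_C,g)\,\omega\big((P,X'),g\big)=\tau_{[P,Y'],X'}(D_C,D_{C'}).
\]
If $D_C=D_{C'}=D$, then $y_C\preceq c'$. Because $\omega(y_C,y_A)=+$, the right side equals
\[
-\omega\big((P,X'),(D,Y')\big)\cdot\tau_{[D,A],Y'}(C,C'),
\]
and the first factor depends only on $D$. So we order the elements $\bar C$ first by $D_C$, using the linear order from $[P,Y']$. Among those with $D_C=D$ we use the linear order from $[D,A]$ or its reverse, according to that factor. This is the linear order required by Lemma~\ref{l:order}.
\end{proof}

\subsection{Adding hyperplanes}

\begin{Lemma}\label{l:hyperplane}
Let $X\ne\ho$ in $\Phi$. There is an extension $\Phi^X$ with a coatom $H$ such that:
\begin{enumerate}
\item an element $A\in\Phi$ satisfies $A\le H$ if and only if $A\le X$;
\item every element of $\Phi^X$ is a meet of elements of $\Phi\cup\{H\}$;
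\item every orientation of $\Phi$ extends to $\Phi^X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a chain $X=X_0\lessdot\dots\lessdot X_k=\ho$ and put $H_0=X$. For $i=1,\dots,k-1$ in turn, tilt the current lattice at $H_{i-1}\lessdot X_i\lessdot X_{i+1}$, and put $H_i=\overline{X_{i+1}}$. Then $H_{i-1}\lessdot H_i\lessdot X_{i+1}$. Let $H=H_{k-1}$.

An element that existed before step $i$ lies below $H_i$ if and only if it lies below $H_{i-1}$. This gives (1). In particular $X_{i+1}\not\le H$, so $H_i=H\wedge X_{i+1}$. Each element created at step $i$ is the meet of $H_i$ with an earlier element, which gives (2). Proposition~\ref{p:tilt} gives (3).
\end{proof}

Let $J$ be the set of meet-irreducible elements of $\Phi$. For $I\subseteq J$ put
\begin{equation}\label{e:rank}
\rho(I)=\min_{K\subseteq I}\Big(\cork\bigwedge K+|I\setminus K|\Big).
\end{equation}
Apart from the statement about orientations, the next result is the known embedding theorem for semimodular lattices \cite{GK,Wi,CS}.

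\begin{Proposition}\label{p:embed}
The function $\rho$ is the rank function of a simple matroid $M(\Phi)$ on $J$. Its lattice of flats $\Lambda$ is an extension of $\Phi$, and every orientation of $\Phi$ extends to $\Lambda$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{l:hyperplane} to each $X\in J$ in turn. We obtain an extension $\Lambda$, to which every orientation extends, and coatoms $H_X$. These coatoms are distinct, because $X$ is the largest element of $\Phi$ below $H_X$.

If $X^*$ is the unique cover of $X\in J$ in $\Phi$, then $X=H_X\wedge X^*$. By downward induction, every element of $\Phi$ is a meet of coatoms $H_X$. Hence so is every element of $\Lambda$. Thus $\Lambda$ is the lattice of flats, ordered by reverse inclusion, of a simple matroid on $J$.

If $A$ was present before $H_X$ was adjoined, then Lemma~\ref{l:hyperplane}(1) and \eqref{e:semi} give
\[
\cork(A\wedge H_X)=\min\big(\cork A+1,\ \cork(A\wedge X)\big).
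\]
Removing the most recently adjoined coatom and using induction on $|I|$, we find for all $A\in\Phi$ that
\[
\cork\Big(A\wedge\bigwedge_{X\in I}H_X\Big)=\min_{K\subseteq I}\Big(\cork\big(A\wedge\textstyle\bigwedge K\big)+|I\setminus K|\Big).
\]
For $A=\ho$ this identifies the rank function with $\rho$.
\end{proof}

\subsection{The enveloping oriented matroid}

\begin{Theorem}\label{t:envelope}
Let $\omega$ be an orientation of a semimodular lattice $\Phi$. There is an oriented matroid $\LL$ with underlying matroid $M(\Phi)$ that has the following properties.
\begin{enumerate}
\item The spheres $S_A$ of Theorem~\ref{t:FL}, for $A\in\Phi$, form a graded arrangement. With suitable positive sides it is a model of $\omega$.
\item The type of a point depends only on its sign vector $v\in\LL$, and this defines a surjective homomorphism $t:\LL\to\T(\omega)$. For each wall $c$ there is an element $H_c$ such that $s_c(t(v))=\pm v(H_c)$ wherever $s_c$ is defined, with a sign depending only on $c$.
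\item The arrangement is regular, and its face poset is $\T(\omega)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Extend $\omega$ to $\Lambda$, and identify the elements of $M(\Phi)$ with the coatoms $H$ of $\Lambda$. For each atom $P$ of $\Lambda$ define a sign vector by
\[
C_P(H)=\omega\big((\hz,P),(H,\ho)\big).
\]
It vanishes exactly when $P\le H$, so the vectors $\pm C_P$ are a signing of the cocircuits of $M(\Phi)$.

Let $Q\in\Lambda$ have rank two, and let $v_P,\ell_P$ solve (O2) for $[\hz,Q]$. Let $P\lessdot Q$. Then $C_P(H)=0$ for $H\ge Q$, while for all other $H$ axiom (O1) gives
\[
C_P(H)=\omega\big((H\wedge Q,Q),(H,\ho)\big)\,\sign\ell_{H\wedge Q}(v_P).
\]
So the vectors $\pm C_P$ with $P\lessdot Q$ are the cocircuits of a family of linear forms on $\R^2$, and they satisfy elimination. Every modular pair occurs in such a family. By Theorem~\ref{t:LV}, the $\pm C_P$ are the cocircuits of an oriented matroid $\LL$.

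For each wall $c=(X,Y)$ of $\Phi$ choose a coatom $H_c$ of $\Lambda$ with $c\preceq(H_c,\ho)$. For $v\in\LL$ whose support in $\Lambda$ is at most $Y$, put
\[
s_c(v)=\omega\big(c,(H_c,\ho)\big)\,v(H_c).
\]
For an atom $P\le Y$ we get $s_c(C_P)=\omega((\hz,P),c)$. Hence, by (O1), the identity (M1) holds on cocircuits. Taking compositions, it holds on all covectors.

By Theorem~\ref{t:FL}(2), the spheres $S_A$ with $A\in\Phi$ form a graded arrangement, and the sides of $(S_X,S_Y)$ are the sets of points with $s_c=+$ and with $s_c=-$. Proposition~\ref{p:arrmodel} now gives (1). The support in $\Phi$ of a point with sign vector $v$ is the least element of $\Phi$ above the support of $v$ in $\Lambda$. This operation takes joins in $\Lambda$ to joins in $\Phi$, and (2) follows, with $v=0$ corresponding to the point $o$.

For (3), let $b$ be a type with support $Y\ne\hz$. The union $D_b$ of the cells of types $a\le b$ is the set of points of $S_Y$ at which $s_c\in\{0,s_c(b)\}$ for every wall $c$ of $Y$. By Theorem~\ref{t:FL}(3), it is a sphere or a ball. It is a proper subset of $S_Y$ with nonempty interior, so it is a ball of dimension $\dim S_Y$. By invariance of domain, its interior as a ball is its interior in $S_Y$. This interior is the cell of type $b$, because a point at which some $s_c$ vanishes is a limit of points on the opposite side of $c$. So the boundary of $D_b$ is the union of the cells of types $a<b$, which proves (3).
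\end{proof}

\begin{Corollary}\label{c:closure}
In any graded arrangement, the closure of the cell of type $b$ is the union of the cells of types $a\le b$.
\end{Corollary}

\begin{proof}
The union is closed and contains the cell. Conversely, let $a\le b$ with $\supp a\neq\hz$. By Lemma~\ref{l:types} and Theorem~\ref{t:envelope}(3), the types form the face poset of a regular CW complex, which is graded by dimension. So there is a chain of types from $a$ to $b$ in which each term is a facet of the next. By Proposition~\ref{p:arrmodel}, each point of one of these types is a limit of points of the next.
\end{proof}

\section{The Topological Representation Theorem}

\subsection{Signed arrangements}

Let $(E,\F)$ be an interval greedoid whose lattice of flats $\Phi$ has rank $r$. A \defn{signed arrangement} over $(E,\F)$ is a graded arrangement $\Ar$ in $S^{r-1}$, identified with $\Phi$ as a lattice, together with a side $A_e^+$ of $(A_e,A)$ for each flat $A$ and each $e\in\Gamma(A)$. We require that
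\[
B_e^+=B\cap A_e^+\qquad\text{whenever } B\le A\text{ and } e\in\Gamma(A)\cap\Gamma(B).
\]
A point $p$ with support $A$ determines a covector $\alpha_p$ with support $A$, in which $e\in\Gamma(A)$ has sign $+$ exactly when $p\in A_e^+$. Let $\G(\Ar)$ be the set of these covectors, including $\alpha_o$.

\begin{Theorem}\label{t:main}
Let $(E,\F)$ be an interval greedoid.
\begin{enumerate}
\item For every signed arrangement $\Ar$, the set $\G(\Ar)$ is an oriented interval greedoid. Its covectors other than $\alpha_o$ correspond bijectively to the cells of $\Ar$, and their order is the inclusion of closures.
\item Every oriented interval greedoid $\G$ over $(E,\F)$ equals $\G(\Ar)$ for a regular, centrally symmetric signed arrangement $\Ar$. The members of $\Ar$ can be taken to be intersections of pseudospheres representing an oriented matroid $\LL$ of rank $r$ with underlying matroid $M(\Phi)$. The monoid $\G$ is then a quotient of $\LL$, and the CW-sphere of $\LL$ subdivides that of $\G$.
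\item If $\Ar$ and $\Ar'$ are regular and $\G(\Ar)=\G(\Ar')$, then a homeomorphism of $S^{r-1}$ carries each member and each side $A_e^+$ of $\Ar$ to its counterpart in $\Ar'$.
\end{enumerate}
\end{Theorem}

Parts (1) and (2) together contain the sphericity theorem of \cite[\S6.1]{ST}.

To prove the theorem we must reattach the ground set to the walls. A \defn{labelling} of an orientation $\omega$ is a choice of signs $\eta(A,e)$, for $A\in\Phi$ and $e\in\Gamma(A)$, such that
\[
\eta(B,e)=\omega\big((B_e,B),(A_e,A)\big)\,\eta(A,e)\qquad(B\le A,\ e\in\Gamma(A)\cap\Gamma(B)).
\]
Given a labelling, each type $a$ determines a covector $\alpha_a$ with the same support, by
\begin{equation}\label{e:label}
\alpha_a(e)=\eta(A,e)\,s_{(A_e,A)}(a)\qquad(e\in\Gamma(A)),
\end{equation}
where $A=\supp a$. By \eqref{e:gamma} and (M1), this formula then holds for all $A\ge\supp a$. Let $\G(\omega,\eta)=\{\alpha_a:a\in\T(\omega)\}$.

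\begin{Lemma}\label{l:label}
The set $\G(\omega,\eta)$ is an oriented interval greedoid, and $a\mapsto\alpha_a$ is a monoid isomorphism onto it. Conversely, suppose that a set $\G$ of covectors is a model of an orientation $\omega$ and satisfies \eqref{e:eta}. Then $\eta$ is a labelling and $\G=\G(\omega,\eta)$.
\end{Lemma}

\begin{proof}
The map is injective because every wall of $A$ has the form $(A_e,A)$. It is multiplicative by \eqref{e:prod} and \eqref{e:label}. Take $\LL$ as in Theorem~\ref{t:envelope}, and write $\alpha_v$ for $\alpha_{t(v)}$. Axioms (OG1) and (OG3) are now clear, and (OG2) holds because $\alpha_{-v}=-\alpha_v$.

For (OG4), let $\alpha=\alpha_v$, $\beta=\alpha_w$ and $Y=\supp(\alpha\circ\beta)$. The given element $x$ lies in $\Gamma(Y)$. For each $y\in\Gamma(Y)$ there is an element $H_y$ of $\LL$ with
\[
\alpha_u(y)=\pm u(H_y)\qquad\text{whenever }\supp t(u)\le Y,
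\]
where the sign does not depend on $u$. In particular, $H_y$ separates $v$ and $w$ exactly when $y\in S(\alpha,\beta)$. Eliminate $H_x$ between $v$ and $w$ to obtain $u\in\LL$. Since $u$ vanishes wherever $v$ and $w$ both vanish, $\supp t(u)\le Y$. So $\gamma=\alpha_u$ vanishes on $\xi(Y)$ and at $x$, and it agrees with $\alpha\circ\beta$ and $\beta\circ\alpha$ on $\Gamma(Y)\setminus S(\alpha,\beta)$. This is (OG4).

For the converse, let $B\le A$ and $e\in\Gamma(A)\cap\Gamma(B)$. Evaluate \eqref{e:eta}, once for $A$ and once for $B$, on a covector with support $B$. By (M1), the result is the labelling condition. Each element of $\G$ equals $\alpha_a$, where $a$ is its type, and every type occurs by Lemma~\ref{l:types}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that a graded arrangement is a model of $\omega$. Choosing sides $A_e^+$ amounts to choosing signs $\eta(A,e)$, with $A_e^+$ the set on which $s_{(A_e,A)}=\eta(A,e)$. By (M1), the compatibility condition on the sides says exactly that $\eta$ is a labelling. In that case $\G(\Ar)=\G(\omega,\eta)$.

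Part (1) now follows from Proposition~\ref{p:arrmodel}, Lemma~\ref{l:label} and Corollary~\ref{c:closure}.

For (2), Proposition~\ref{p:OIGmodel} and Lemma~\ref{l:label} give $\G=\G(\omega,\eta)$ for some orientation $\omega$ and labelling $\eta$. Take the arrangement given by Theorem~\ref{t:envelope}, and sign it using $\eta$.

For (3), the two regular CW complexes have the same face poset, by (1). So there is a homeomorphism matching the cells that have the same covector \cite[\S4.7]{OM}. Members and sides are unions of cells specified by their covectors, so they are matched as well.
\end{proof}

\begin{Remark}
A graded arrangement is regular as soon as the closure of every side of every wall is a ball. In that case the members covered by any given $Y$ satisfy axioms (A1) and (A2) of \cite[Definition 5.1.3]{OM}. Edmonds and Mandel \cite{Man} proved that these axioms imply that every intersection of closed sides is a sphere or a ball, and then the last paragraph of the proof of Theorem~\ref{t:envelope} applies. We make no further use of this.
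\end{Remark}

\subsection{Orientability and examples}

\begin{Lemma}\label{l:canonical}
Every orientation of $\Phi$ has a labelling over the canonical greedoid of $\Phi$.
\end{Lemma}

\begin{proof}
For each meet-irreducible $e$ choose a chain $e=X_0\lessdot\dots\lessdot X_k=\ho$. If $e\in\Gamma(A)$, let $i$ be the least index with $A\le X_i$. Then $i\geq1$ and $(A_e,A)\preceq(X_{i-1},X_i)$. Let $\eta(A,e)$ be the value of $\omega$ on this pair. If also $B\le A$ and $e\in\Gamma(B)$, then $(B_e,B)\preceq(A_e,A)$. So $B$ has the same index $i$, and (O1) gives the labelling condition.
\end{proof}

Thus every graded arrangement can be signed over the canonical greedoid of its lattice, and so defines an oriented interval greedoid.

\begin{Corollary}\label{c:orientable}
A semimodular lattice $\Phi$ is the lattice of flats of an oriented interval greedoid if and only if the matroid $M(\Phi)$ with rank function \eqref{e:rank} is orientable.
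\end{Corollary}

\begin{proof}
One direction is part of Theorem~\ref{t:main}(2). Conversely, represent an orientation of $M(\Phi)$ as in Theorem~\ref{t:FL}. By Proposition~\ref{p:embed}, the spheres $S_A$ with $A\in\Phi$ form a graded arrangement with lattice $\Phi$. Now apply Lemma~\ref{l:canonical} and Theorem~\ref{t:main}(1).
\end{proof}

\begin{Example}[Complex arrangements]
In a real vector space $V$, take finitely many flags $V=F_0\supset F_1\supset\dots\supset F_k$ with $\operatorname{codim}F_i=i$, such that all the subspaces together intersect in $0$. Let $X\subsetneq Y$ be intersections of these subspaces. Some flag has a first term $F_i$ not containing $Y$ that contains $X$, and $Y\cap F_i$ has codimension one in $Y$. So the intersections cut out a graded arrangement on the unit sphere.

Take the flags $\mathbb C^d\supset\ell^{-1}(\R)\supset\ker\ell$, where $\ell$ runs over the defining forms of an essential complex hyperplane arrangement. The cells are then the $s^{(1)}$-strata of Bj\"orner and Ziegler \cite{BZ}. Hence these strata form an oriented interval greedoid for every essential complex arrangement. In \cite{ST} this is proved for complexified real arrangements.
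\end{Example}

\begin{Example}[The ground set must change]
Let $E=\{a,b,c,e\}$, and let $\F$ consist of all subsets of size at most two except $\{e\}$. Then $\Phi$ has rank two and three middle elements. Represent these by the kernels of three linear forms on $\R^2$ with $a+b+c=0$. Since $e\notin\Gamma(\ho)$, the side for $e$ can be chosen freely on each line. So some oriented interval greedoid contains
\[
(0,+,-,+),\qquad(-,0,+,+),\qquad(+,-,0,+).
\]
No oriented matroid of rank two on $E$ contains all three. Indeed, the first three coordinates would force the corresponding vectors in the plane to be positively dependent, and the last coordinate forbids this.
\end{Example}

\section{A Converse to the Sphericity Theorem}

\subsection{Thin left regular bands}

Let $\B$ be a finite nontrivial \defn{left regular band} monoid, so that $x^2=x$ and $xyx=xy$ for all $x,y$. We recall some facts from \cite{Bro}. The relation $xy=y$ defines a partial order $x\le y$. There is a lattice $\Phi$ with a surjection $\supp:\B\to\Phi$ such that $\supp(xy)=\supp x\vee\supp y$, and $\supp x\le\supp y$ if and only if $yx=y$. The map $\supp$ is strictly order-preserving. We do not assume that $\Phi$ is semimodular.

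\begin{Definition}
The band $\B$ is \defn{thin} if each poset $\widehat{\B_{\le Y}}$ is graded and all its intervals of length two have four elements. It is \defn{two-sided} if, whenever $xz\ne x$, there is $z'$ with $\supp z'=\supp z$ and $xz'\ne xz$.
\end{Definition}

A set of covectors satisfying (OG1)--(OG3) is a left regular band monoid \cite[\S3]{ST}, and it is two-sided. To see this, suppose that $\alpha\circ\beta\ne\alpha$. Choose $e\in\Gamma(Y)$, where $Y=\supp(\alpha\circ\beta)$, with $Y_e\ge\supp\alpha$. Then $\alpha\circ\beta$ and $\alpha\circ(-\beta)$ have opposite signs at $e$.

\begin{Theorem}\label{t:bands}
For a finite nontrivial left regular band monoid $\B$, the following are equivalent.
\begin{enumerate}
\item $\B$ is isomorphic to an oriented interval greedoid.
\item $\B$ is two-sided, and each $\widehat{\B_{\le Y}}$ is the augmented face poset of a regular CW-sphere.
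\item $\B$ is two-sided and thin.
\end{enumerate}
\end{Theorem}

A monoid that is a CW left regular band in the sense of \cite{MSS} is thin, because the order duals of its contractions are the posets of nonempty faces of closed cells. Oriented interval greedoids belong to that class \cite{MSS}. So the theorem says that they are exactly its two-sided monoids.

\begin{Corollary}\label{c:converse}
Let $\G$ be a set of covectors satisfying \textup{(OG1)--(OG3)}. Then the following are equivalent: $\G$ satisfies \textup{(OG4)}; each $\widehat{\G_{\le Y}}$ is the augmented face poset of a regular CW-sphere; $\G$ is thin.
\end{Corollary}

\subsection{From thin bands to oriented lattices}

\begin{proof}[Proof of Theorem~\ref{t:bands}]
Theorem~\ref{t:main} shows that (1) implies (2), since each member of a regular arrangement is a subcomplex. That (2) implies (3) is standard \cite[\S4.7]{OM}. Now assume (3). Lemma~\ref{l:order} and the axioms for a model make sense in any graded lattice, and in Steps 1 and 2 we use them in that generality.

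A maximal chain of $[\hz,Y]$ lifts, by taking successive products, to a maximal chain of $\B_{\le Y}$. Hence $\Phi$ is graded, and all maximal chains of $\B_{\le Y}$ have length $\rk Y$. So $\supp$ preserves covers and ranks.

\emph{Step 1: The band is a model.} For a wall $c=(X,Y)$ fix $x_c$ with support $X$. By thinness, exactly two elements $y^+,y^-$ of $\B_{\le Y}$ lie strictly above $x_c$. For $z\in\B_{\le Y}$, let $s_c(z)$ be $0$, $+$ or $-$ according as $x_cz$ is $x_c$, $y^+$ or $y^-$. The zero set of $s_c$ is $\B_{\le X}$, and
\[
s_c(zw)=s_c(z)\circ s_c(w).
\]
In particular, $z\le w$ implies $s_c(z)\in\{0,s_c(w)\}$. If $Z\le Y$ and $Z\not\le X$, then by two-sidedness $s_c$ takes both signs on the elements with support $Z$.

For any $x$ with support $X$, the two elements strictly above $x$ in $\B_{\le Y}$ are $xy^+$ and $xy^-$, and they have opposite signs at $c$. This gives (M2). Axiom (M3) holds because $\supp$ preserves covers. If $c'\preceq c$, then $s_c(z)=s_c(x_{c'}z)$ on the domain of $s_{c'}$. So $s_c$ is a function of $s_{c'}$ there, which vanishes at $0$ and takes both signs. This gives (M1).

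\emph{Step 2: Intervals of length two.} Let $[P,Q]$ have length two, and fix $u$ with support $P$. Form a graph whose vertices are the elements above $u$ with support $Q$, and whose edges are the elements above $u$ whose support is a middle element. By thinness, it is a disjoint union of cycles. For each middle element $B$ there are two edges $b^\pm$ with support $B$, where $s_{(P,B)}(b^\pm)=\pm$.

Crossing one of these edges changes $s_{(B,Q)}$, and changes no $s_{(B',Q)}$ with $B'\neq B$. So a cycle containing one of $b^+,b^-$ contains both. These two edges have opposite signs at every other wall $(B',Q)$, so each of the two arcs between them contains an edge with support $B'$. Hence the graph is a single cycle, and each arc contains exactly one edge of each other support.

Fix $B_0$, and flip walls so that $\omega(B,B_0)=\omega(B_0,B)=+$. Walk from $b_0^+$ to $b_0^-$ along the arc on which $s_{(B_0,Q)}=+$. The edges that we meet are the $b^+$. The sign $s_{(B',Q)}$ is $+$ until we cross $(b')^+$, and is $-$ afterwards. So $\omega(B,B')=+$ exactly when $b^+$ precedes $(b')^+$, and (O2) follows from Lemma~\ref{l:order}.

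\emph{Step 3: The lattice is semimodular.} Call two elements with the same support adjacent if they cover a common element. We show by induction on $Y$ that distinct $X,X'\lessdot Y$ both cover $X\wedge X'$, and that the elements with support $Y$ form a connected graph. There is nothing to prove for $Y=\hz$.

The map $s_{(X,Y)}$ takes both signs on the connected graph of elements with support $X'$. So it takes opposite signs on two adjacent ones, and it vanishes on an element that they both cover. The support of that element is covered by $X'$ and lies below $X$. This proves the first claim.

For each $x$ with $\supp x\lessdot Y$, let $K(x)$ be the component containing the two elements with support $Y$ above $x$. Every component has this form. If two such elements $x,x'$ cover a common element, then $K(x)=K(x')$ by Step 2. By induction, $K(x)$ therefore depends only on $\supp x$. For distinct $X,X'\lessdot Y$, an element with support $X\wedge X'$ is covered by elements with supports $X$ and $X'$. So there is only one component.

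\emph{Step 4: Elements are determined by their types.} We now know that $\B$ is a model of an orientation $\omega$ of a semimodular lattice. So the type map $t:\B\to\T(\omega)$ is a surjective homomorphism. By Lemmas~\ref{l:label} and~\ref{l:canonical}, it suffices to prove that $t$ is injective.

Assume that $t$ is injective on the elements of rank less than $k$, where $k\geq1$. It is then an order isomorphism on them. Let $y$ have rank $k$. We claim that each facet of $t(y)$ is the type of an element covered by $y$. This is clear for $k=1$, so let $k\ge2$.

At least one facet has this form. Suppose that $x\lessdot y$, and that another facet $a$ of $t(y)$ shares with $t(x)$ a face $t(u)$ of rank $k-2$. Then $u<x<y$, and the fourth element $x'$ of $[u,y]$ has $t(x')\neq t(x)$. By Theorem~\ref{t:envelope}(3), the interval $[t(u),t(y)]$ has four elements, so $t(x')=a$. The boundary of the cell $t(y)$ is a regular CW-sphere, so any two of its facets are joined by a sequence of such steps. This proves the claim.

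If $t(y')=t(y)$, it follows that $y$ and $y'$ cover a common element $x$. They have the same support, and the same sign at the wall $(\supp x,\supp y)$. By Step 1, $y=y'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:converse}]
Since $\G$ is two-sided, it remains only to show that thinness implies (OG4). By the preceding proof, a thin $\G$ is a model of an orientation $\omega$. Let $e\in\Gamma(Y)$ and $c=(Y_e,Y)$. On $\G_{\le Y}$, the value $\alpha(e)=(x_c\circ\alpha)(e)$ is a function of $s_c(\alpha)$. This function vanishes at $0$, and it takes both signs by (OG2). So \eqref{e:eta} holds, and Lemma~\ref{l:label} shows that $\G$ is an oriented interval greedoid.
\end{proof}

\subsection{The hypotheses are needed}

\begin{Example}[Two-sidedness]
Subdivide a circle by four vertices in the cyclic order $p,p',q,q'$, and pair $p$ with $p'$ and $q$ with $q'$. Let $\B$ consist of the vertices, the edges and an identity $1$. For an edge $x$ put $xz=x$. For a vertex $x$ with partner $x'$, put $xz=x$ if $z\in\{1,x,x'\}$. Otherwise, let $xz$ be the edge at $x$ that lies in the same arc between $x$ and $x'$ as $z$.

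This is a left regular band monoid, and all its contractions are spheres. But $pq=pq'$, so it is not two-sided, and it is not an oriented interval greedoid.
\end{Example}

\begin{Example}[Contractions]
Start at the sign vector $(+,+,+,+)$ and change the coordinates
\[
1,2,1,3,1,4,1,2,1,3,1,4
\]
in turn. This traces a centrally symmetric cycle of length twelve in the $4$-cube. Let $\G$ consist of $0$, the vertices of the cycle, and its edges, regarded as sign vectors with one zero. Then $\G$ satisfies (OG1)--(OG3) over the uniform matroid $U_{2,4}$, and $\hat\G$ is the augmented face poset of a circle. However, (OG4) fails, since an orientation of $U_{2,4}$ has eight topes. So in Corollary~\ref{c:converse} it is not enough to require that $\hat\G$ itself be a sphere.
\end{Example}

\begin{thebibliography}{BLSWZ}

\bibitem[BHP]{BHP} L.~J. Billera, S.~K. Hsiao and J.~S. Provan, \emph{Enumeration in convex geometries and associated polytopal subdivisions of spheres}, Discrete Comput. Geom. \textbf{39} (2008), 123--137.

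\bibitem[BLSWZ]{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G.~M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[BZ]{BZ} A. Bj\"orner and G.~M. Ziegler, \emph{Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. \textbf{5} (1992), 105--149.

\bibitem[Bre]{Bre} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Bro]{Bro} K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem[CS]{CS} G. Cz\'edli and E.~T. Schmidt, \emph{A cover-preserving embedding of semimodular lattices into geometric lattices}, Adv. Math. \textbf{225} (2010), 2455--2463.

\bibitem[FL]{FL} J. Folkman and J. Lawrence, \emph{Oriented matroids}, J. Combin. Theory Ser. B \textbf{25} (1978), 199--236.

\bibitem[GK]{GK} G. Gr\"atzer and E.~W. Kiss, \emph{A construction of semimodular lattices}, Order \textbf{2} (1986), 351--365.

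\bibitem[Ho]{Ho} W. Hochst\"attler, \emph{Oriented matroids from wild spheres}, preprint, Universit\"at zu K\"oln.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem[Man]{Man} A. Mandel, \emph{Topology of Oriented Matroids}, Ph.D. thesis (supervised by J. Edmonds), University of Waterloo, 1982.

\bibitem[MSS]{MSS} S. Margolis, F. Saliola and B. Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021), no.~1345; arXiv:1508.05446.

\bibitem[RRS]{RRS} J. Rau, A. Renaudineau and K. Shaw, \emph{Real phase structures on matroid fans and matroid orientations}, arXiv:2106.08728.

\bibitem[ST]{ST} F. Saliola and H. Thomas, \emph{Oriented interval greedoids}, arXiv:0909.1300. Section numbers refer to the version of September 2009.

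\bibitem[Wi]{Wi} M. Wild, \emph{Cover preserving embedding of modular lattices into partition lattices}, Discrete Math. \textbf{112} (1993), 207--244.

\end{thebibliography}

\end{document}
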